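# One colouring suffices: a short proof that Ramsey reducts do not have higher arity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meir, Papadopoulos and Touchard proved that a homogeneous reduct of an $n$-ary $\aleph_0$-categorical structure cannot be Ramsey unless it is itself $n$-ary. We prove this directly from the definition of the Ramsey property, by colouring the copies of a single tuple. The proof uses no indiscernibles, no compactness and no topological dynamics. We also give short proofs of their equivalence between coding and non-collapse of indiscernibles, and of their classification of the Ramsey reducts of the ordered random hypergraph.

## 1. Statements and previous work

A relational structure is *homogeneous* if every isomorphism between finite substructures extends to an automorphism. Its *age* is the class of finite structures that embed in it. A *reduct* of $J$ is a structure on the same domain whose relations are definable in $J$ without parameters. A structure is *$n$-ary* if, up to interdefinability, it eliminates quantifiers in a relational language with symbols of arity at most $n$.

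As in [MPT], the Ramsey property refers to embeddings. Write $C\to(B)^A_q$ if, for every $q$-colouring of the embeddings $A\to C$, there is an embedding $h:B\to C$ such that all the embeddings $h\circ e$, for $e:A\to B$, have the same colour. An age is *Ramsey* if for all members $A\subseteq B$ it has a member $C$ with $C\to(B)^A_2$.

Call $I$ *oligomorphic* if $\operatorname{Aut}(I)$ has finitely many orbits on each $I^k$. This holds if $I$ is homogeneous in a finite relational language. By the Ryll-Nardzewski theorem, it also holds if $I$ is countable and $\aleph_0$-categorical in a countable language.

**Main Theorem.** *Let $I$ be a homogeneous oligomorphic relational structure which is a reduct of an $n$-ary structure $J$. If the age of $I$ is Ramsey, then $I$ is $n$-ary.*

This contains Theorem B (Theorem 3.9) of Meir, Papadopoulos and Touchard [MPT]. They assume in addition that the language of $I$ is finite and that $J$ is homogeneous and $\aleph_0$-categorical.

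### Previous proofs

The proof in [MPT] uses the equivalence between coding a Ramsey structure and having non-collapsing indiscernibles indexed by it. For finite languages and strong amalgamation classes, this equivalence is due to Guingona and Hill [GH, Theorem 3.14]. Theorem A of [MPT] extends it to $\aleph_0$-categorical structures. It rests on the theorem that Ramsey classes have the modelling property, due to Scow [S] and extended by Meir and Papadopoulos [MP].

The shortest earlier argument I know is Walsberg's [W1, Proposition 4.22], which bounds the arity of a finitely homogeneous Ramsey structure that is trace definable in a given theory. It too first obtains an uncollapsed indiscernible copy of the whole structure ([W1, Proposition 4.15]; see also [W2, Proposition 2.8]), and then compares types along that copy.

Both proofs therefore depend on an existence theorem for generalised indiscernibles. Such theorems, like the related existence theorem for canonical functions [BPT], are proved by repeated use of the Ramsey property followed by compactness, or through extreme amenability [KPT, BP].

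### What is new

The existence theorem is unnecessary. Suppose that corresponding small subtuples of $a$ and $b$ have the same type. For each relevant subtuple of $b$, take a copy of the *whole* tuple $a$ passing through it. All these copies have one isomorphism type, so one application of the Ramsey property gives them the same colour as $a$. This already forces $a$ and $b$ to have the same type.

Section 2 gives the complete proof, which quotes no other result. It also exhibits the two finite structures and the colouring for which the Ramsey property fails in a reduct of higher arity.

Sections 3 and 4 give short proofs of the two companion results, Theorems 3.11 and A of [MPT]. The results of [MPT] on products of structures are a separate topic and are not treated here.

## 2. Proof of the Main Theorem

Let $I$ be a homogeneous relational structure and let $G=\operatorname{Aut}(I)$. Write $a\equiv b$ if the tuples $a,b$ lie in the same $G$-orbit. By homogeneity, this means that they have the same quantifier-free type.

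We first restate the Ramsey property in its standard group form (compare [KPT, §4]).

**Lemma 1.** *Suppose the age of $I$ is Ramsey. For every finite colouring $\chi$ of $I^k$, every $a\in I^k$ and all $g_1,\dots,g_r\in G$, there is $h\in G$ with*
$$\chi(ha)=\chi(hg_1a)=\dots=\chi(hg_ra).$$

*Proof.* The Ramsey property holds for any finite number of colours, because $C\to(B)^A_q$ and $C'\to(C)^A_2$ imply $C'\to(B)^A_{2q}$. Let $A$ consist of the entries of $a$, and let $B$ consist of the entries of $a,g_1a,\dots,g_ra$. Colour each embedding $e:A\to I$ by $\chi(ea)$. The Ramsey property gives a monochromatic embedding $B\to I$. Extend it to $h\in G$. ∎

For $a,b\in I^k$, write $a\equiv_n b$ if $a$ and $b$ satisfy the same equalities $x_i=x_j$, and $a|_S\equiv b|_S$ for every set $S$ of at most $n$ coordinates.

**Theorem 2.** *Suppose the age of $I$ is Ramsey. Let $R\subseteq I^k$ be $G$-invariant. Suppose that $R$ is a Boolean combination of equalities and of sets $P_1,\dots,P_r\subseteq I^k$, each depending on at most $n$ coordinates. Then $R$ is a union of $\equiv_n$-classes.*

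The sets $P_t$ need not be definable or invariant.

*Proof.* Let $a\equiv_n b$. For each $t$, choose $g_t\in G$ such that $g_ta$ agrees with $b$ on the coordinates on which $P_t$ depends. Colour $c\in I^k$ by $\chi(c)=\{t:c\in P_t\}$, and take $h$ from Lemma 1. For every $t$,
$$ha\in P_t\iff hg_ta\in P_t\iff hb\in P_t .$$
The first equivalence holds by the choice of $h$, and the second by the choice of $g_t$. The tuples $ha$ and $hb$ also satisfy the same equalities. Hence $ha\in R\iff hb\in R$. Since $R$ is invariant, $a\in R\iff b\in R$. ∎

To translate this into a statement about formulas, we use an elementary observation.

**(F)** *If a structure realises only finitely many quantifier-free $k$-types, then every union of them is quantifier-free definable.*

Indeed, each type is defined by a conjunction of formulas separating it from the others. In particular, if $I$ is oligomorphic, then its $G$-invariant relations are exactly its quantifier-free definable relations.

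*Proof of the Main Theorem.* Let $R\subseteq I^k$ be definable in $I$ without parameters. Then $R$ is $G$-invariant and definable in $J$. Since $J$ is $n$-ary, Theorem 2 shows that $R$ is a union of $\equiv_n$-classes.

There are finitely many such classes. Each is specified by a pattern of equalities and by the orbits of the subtuples of length at most $n$. These orbits are definable by (F). So $I$ eliminates quantifiers in the language that names them. ∎

The same proof gives two further statements.

**An explicit failure of the Ramsey property.** Drop the Ramsey assumption in Theorem 2, and suppose that $a\equiv_n b$ with $a\in R$ and $b\notin R$. Let $A$ consist of the entries of $a$, and $B$ of the entries of $a,g_1a,\dots,g_ra$. Then no embedding of $B$ in $I$ is monochromatic for the colouring $e\mapsto\chi(ea)$. Thus the Ramsey property fails with $|A|\le k$, $|B|\le(r+1)k$ and at most $2^r$ colours.

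**Trace definitions.** Let $n\ge2$. In the Main Theorem, $I$ need not be a reduct. It suffices to have an $n$-ary structure $M$ and a map $f:I\to M^m$ such that every basic relation of $I$ is the pullback under $f$ of a set definable in $M$, possibly with parameters. The pullback of an atomic formula of $M$ depends on at most $n$ coordinates, so Theorem 2 applies as before. This covers the setting of Walsberg's bound for Ramsey structures.

## 3. Reducts of the ordered random hypergraph

Let $n\ge2$, and let $H=(V,<,E)$ be the countable homogeneous structure whose age consists of all finite ordered $n$-uniform hypergraphs. Its order is isomorphic to $(\mathbb Q,<)$. Every reduct of $H$ becomes homogeneous once all its definable relations are named.

The Main Theorem allows infinite languages. So, unlike [MPT], we need no result saying that these reducts are finitely homogeneous. We also do not need the theorem that Ramsey structures carry an invariant order.

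**Corollary 3** ([MPT, Theorem 3.11]). *A homogeneous reduct $I$ of $H$ with Ramsey age is interdefinable with $H$ or with $(V,<)$.*

*Proof.* Since $G\supseteq\operatorname{Aut}(H)$, the structure $I$ is oligomorphic. By the Main Theorem it is $n$-ary.

Suppose $G$ does not preserve $<$. Then $(u,v)\equiv(u',v')$ for some $u<v$ and $u'>v'$. Choose $x<y<z$ such that, in $H$, the pairs $(x,y)$ and $(y,z)$ have the type of $(u,v)$, and $(z,x)$ has the type of $(u',v')$. For $n\geq3$ any increasing triple works. For $n=2$ we prescribe which of the three pairs are edges.

Now $(x,y)\equiv(y,z)\equiv(z,x)$. Colour each pair according to whether it is increasing. Lemma 1 gives $hx<hy<hz<hx$ or $hx>hy>hz>hx$, which is absurd. Therefore
$$\operatorname{Aut}(H)\le G\le\operatorname{Aut}(V,<).$$

Both outer groups are transitive on increasing $j$-tuples for $j<n$. On increasing $n$-tuples they have two orbits and one orbit respectively. So $G$ has the same orbits on tuples of length at most $n$ as one of them. By (F), $I$ has the same definable relations of arity at most $n$ as $H$ or as $(V,<)$. All three structures are $n$-ary, so the result follows. ∎

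## 4. Coding and collapse of indiscernibles

As usual, $T$ denotes a complete theory with infinite models. Let $M\models T$ and $f:I\to M^m$. We apply $f$ to tuples coordinatewise. The *pullback* of a formula $\psi$ is the relation $\{a:M\models\psi(fa)\}$ on $I$. We use the following notions from [MPT].

- The map $f$ *codes* $I$ if every basic relation $R$ of $I$ is the pullback of some formula $\varphi_R$. The theory $T$ *codes* $I$ if such a map exists into some model. By compactness, it is equivalent to code all finite substructures of $I$ using the same formulas.
- For a structure $K$ with the same domain as $I$, the map $f$ is *$K$-indiscernible* if $\operatorname{qftp}_K(a)=\operatorname{qftp}_K(b)$ implies $\operatorname{tp}(fa)=\operatorname{tp}(fb)$.
- A quantifier-free reduct $K$ of $I$ is *strict* if some basic relation of $I$ is not quantifier-free definable in $K$.
- An $I$-indiscernible map *collapses* if it is $K$-indiscernible for some strict quantifier-free reduct $K$. The theory $T$ *collapses $I$-indiscernibles* if every $I$-indiscernible map into a model of $T$ collapses.

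**Theorem 4** ([MPT, Theorem A and Theorem 3.3]). *Let $I$ be a homogeneous oligomorphic relational structure.*

1. *If $T$ does not collapse $I$-indiscernibles, then $T$ codes $I$.*
2. *If the age of $I$ is Ramsey, the converse holds.*

For (1), the proof in [MPT] compares two notions of collapse, names the indiscernible by a new predicate, and proves that the induced structure is $\aleph_0$-categorical. None of these steps is needed. For (2), we keep the usual compactness argument, but one use of Lemma 1 replaces the appeal to the modelling property.

*Proof.* (1) Let $f$ be an $I$-indiscernible map that does not collapse. Let $K$ be the structure whose basic relations are all the pullbacks under $f$. These are $G$-invariant, so $K$ is a quantifier-free reduct of $I$ by (F).

By construction $f$ is $K$-indiscernible, so $K$ is not strict. Thus every basic relation of $I$ is a Boolean combination of pullbacks and equalities. Append an injective coordinate to $f$, enlarging $M$ if necessary. Equalities are now pullbacks too. Pullbacks are closed under Boolean combinations, so the new map codes $I$.

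(2) Let $f$ code $I$ using the formulas $\varphi_R$. Take an $m$-tuple of variables $x_i$ for each $i\in I$, and write $x_a=(x_{a_1},\dots,x_{a_k})$. Consider the following conditions:

- (a) $\varphi_R(x_a)$ for $a\in R$, and $\neg\varphi_R(x_a)$ for $a\notin R$, for every basic relation $R$;
- (b) $\psi(x_a)\leftrightarrow\psi(x_{ga})$, for every tuple $a$, every $g\in G$ and every formula $\psi$ of the appropriate arity.

For each $h\in G$, the assignment $x_i=f(hi)$ satisfies (a). Take finitely many conditions from (b). After concatenating their tuples and adding dummy variables, they have the form
$$\psi_t(x_a)\leftrightarrow\psi_t(x_{g_ta})\qquad(1\le t\le r)$$
for a single tuple $a$. Apply Lemma 1 to the colouring $\chi(c)=\{t:M\models\psi_t(fc)\}$. For the resulting $h$, the assignment $x_i=f(hi)$ satisfies these conditions as well. By compactness, some map $f'$ into a model of $T$ satisfies all of (a) and (b). So $f'$ codes $I$ and is $I$-indiscernible.

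Suppose $f'$ is $K$-indiscernible for a quantifier-free reduct $K$. Every basic relation of $I$ is a pullback under $f'$, and hence a union of quantifier-free $K$-types. These types are $G$-invariant, so there are finitely many of each length. By (F), $K$ is not strict. Hence $f'$ does not collapse. ∎

## 5. Homogeneity of the reduct is necessary

Theorem 3.9 of [MPT] assumes that $I$ is homogeneous, as we do. The summary in the introduction of that paper leaves this assumption out. The following example shows that it cannot be dropped.

Colour $\mathbb Q$ by the ten 2-element subsets of $\{1,\dots,5\}$, so that every colour class is dense. Let $J$ be this coloured order followed by a copy of the ordered random graph. Then $J$ is homogeneous in a finite binary language.

Let $I$ be the ordered graph obtained by keeping the order and the existing edges, joining two rationals whenever their colours are disjoint, and forgetting the colours. It is a reduct of $J$. Its age is the class of all finite ordered graphs, which is Ramsey [NR].

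Take increasing triples $a,b$ of rationals with colours $(12,13,23)$ and $(12,13,14)$. By back-and-forth, every permutation of $\{1,\dots,5\}$, acting on the colours, is induced by an automorphism of $I$. These permutations act transitively on ordered pairs of distinct intersecting colours. Together with the homogeneity of $J$, this shows that corresponding pairs from $a$ and $b$ lie in the same $\operatorname{Aut}(I)$-orbit. But the entries of $a$ have a common neighbour, of colour $45$, and the entries of $b$ have none. So $I$ is not binary.
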